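\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-standard relations at roots of unity of all orders]
{Non-standard relations for multiple polylogarithms
at roots of unity of all orders}
\author{Claude}
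\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The values of multiple polylogarithms at $N$-th roots of unity satisfy the
regularized double shuffle relations, the distribution relations and some
relations of weight one (Goncharov \cite{G}, Racinet \cite{R}). These are
called the standard relations of level $N$. The values also satisfy the
cyclotomic associator relations of Enriquez \cite{E}. For $N=1$, the
associator relations imply all motivic relations. This is the
Deligne--Drinfeld conjecture, proved recently in \cite{O} (see also
\cite{W}). The corresponding statement for $N=2$ is due to Hirose \cite{H}.
On the other hand, Zhao \cite{Z1} found a relation of level $4$ and weight
$3$, coming from the symmetry of the octahedron, which does not follow from
the standard relations of level $4$. Many other non-standard relations were
found by Zhao \cite{Z2} and Au \cite{A}.

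These results treat one level at a time. A value of level $N$ is also a value
of level $MN$ for every $M$, and elimination among the relations of higher
level might produce the missing ones. Thus two questions remain, which to our
knowledge have been open. Do the standard relations of all levels together
imply all relations? If not, is it enough to add finitely many identities in
which the roots of unity enter as parameters?

In this paper, we show that the answer to both questions is negative. Let
$\cH$ be the algebra of formal iterated integrals of all levels, and
$\cJ\subset\cH$ the ideal generated by all standard relations. A
\emph{family} is an identity, of any weight, whose arguments are monomials in
variable roots of unity. Roughly speaking, it is \emph{tame at $p^f$} if no
non-constant ratio of its arguments is a $p$-th power and no constant ratio
has order divisible by $p^f$. Precise definitions are given in
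\S\ref{sec:relations}. We put
$$
L(X,Y)=\sum_{a,b\geq 1}\frac{X^aY^b}{a(a+b)} .
$$

\begin{theorem}\label{main}
Let $p$ be a prime, $f\geq 3$, $Y=\exp(2\pi i/p^f)$ and $X=Y^{p+1}$. Then
\begin{equation}\label{eq:R}
L(X,Y)-\sum_{\xi}L(\xi,Y)-\sum_{\rho}L(Y,\rho)+\sum_{\xi,\rho}L(\xi,\rho)
+\frac{p-1}{p}\Li_2(X)=0,
\end{equation}
where the sums are over $\xi^p=X$ and $\rho^{p-1}=X/Y$. There is an algebra
homomorphism $Z:\cH\to\CC$ which vanishes on $\cJ$ and on every
specialization of every family tame at $p^f$, but not on the left hand side
of \eqref{eq:R}.
\end{theorem}

For example, if $\eta=\exp(2\pi i/16)$, then the relation
\begin{align*}
&L(\eta^6,\eta^2)-L(\eta^3,\eta^2)-L(-\eta^3,\eta^2)\\
&\qquad =L(\eta^2,i)-L(\eta^3,i)-L(-\eta^3,i)-\tfrac12\Li_2(\eta^6)
\end{align*}
cannot be derived from the standard relations, whatever levels are used.
A given family is tame at $p^3$ for all large $p$, so we obtain the following
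corollary.

\begin{corollary}
The ideal of relations is not contained in the radical of any ideal generated
by $\cJ$ and the specializations of finitely many families. This already
fails in weight two.
\end{corollary}

The same idea applies to Zhao's example and to the cyclotomic
Grothendieck--Teichm\"uller Lie algebras $\mathfrak{grtmd}(N)$ of Enriquez,
which are defined by the associator and distribution relations.

\begin{theorem}\label{second}
\begin{enumerate}
\item There is a motivic relation of level $4$ and weight $3$ which does not
belong to $\cJ$.
\item The Lie algebra $\varprojlim_N\mathfrak{grtmd}(N)$ contains an element
of weight two whose component of level $16$ is not motivic.
\end{enumerate}
\end{theorem}

By the computation in \cite{Z1}, the motivic relations of level $4$ and
weight $3$ are spanned by the standard ones and the octahedral one. So by
(1), the octahedral relation is non-standard at every level. By (2), the
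analogue of the Deligne--Drinfeld conjecture at infinite level is false.
We do not give a complete system of relations, and we prove nothing about
relations of level one or of prime level.

The proofs rest on one observation. A distribution relation extracts roots of
all arguments at once. Therefore, if two solutions of the other relations
satisfy it only up to factors $c$ and $c^{-1}$, their bracket satisfies it
exactly.

\begin{notation}
We write $\ee(t)=\exp(2\pi it)$. The group of all roots of unity is denoted
by $\mu$, the $p$-adic valuation by $v_p$, and Euler's function by $\phi$.
\end{notation}

\section{Iterated integrals and their relations}\label{sec:relations}

In this section, we recall the standard relations and define families.

\subsection{Formal iterated integrals}
A \emph{word} of weight $n$ is a sequence $w=(z_1,\dots,z_n)$ of letters in
$\{0\}\cup\mu$. It is of level $N$ if its letters belong to
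$\{0\}\cup\mu_N$. The $\QQ$-span of the words is an algebra for the shuffle
product. We define $\cH$ by adjoining to it a variable $\varpi$ of weight
one. There is a unique algebra homomorphism $I:\cH\to\CC$ such that
$$
I(z_1,\dots,z_n)=\int_{0<s_1<\dots<s_n<1}\prod_{j=1}^n\frac{ds_j}{s_j-z_j}
\qquad(z_1\neq0,\ z_n\neq 1),
$$
$I((0))=I((1))=0$ and $I(\varpi)=2\pi i$. A \emph{relation} is a homogeneous
element of $\ker I$.

\subsection{Standard relations}
An \emph{index} is a sequence $\mathbf a=((k_1,x_1),\dots,(k_d,x_d))$ with
$k_j\geq1$ and $x_j\in\mu$. We put $y_j=(x_j\cdots x_d)^{-1}$ and
$$
\li(\mathbf a)=(-1)^d(y_1,0^{k_1-1},\dots,y_d,0^{k_d-1})\in\cH,
$$
where exponents denote repetition. For $d=1$ we write $\li_k(x)$. If
$(k_d,x_d)\neq(1,1)$, then
$$
I(\li(\mathbf a))=\sum_{0<n_1<\dots<n_d}\prod_j\frac{x_j^{n_j}}{n_j^{k_j}} .
$$
The rule for multiplying two such series defines the harmonic product $*$ on
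linear combinations of indices. We define $\gamma_j\in\cH$ by
$$
\sum_{j\geq 0}\gamma_jT^j
=\exp\Big(\sum_{n\geq2}\frac{(-1)^{n-1}}{n}\li_n(1)T^n\Big).
$$
If $\mathbf a=(\mathbf a',(1,1)^n)$ and $\mathbf a'$ does not end with
$(1,1)$, we put
$\li^*(\mathbf a)=\sum_{j=0}^n\gamma_j\li(\mathbf a',(1,1)^{n-j})$.

For $m\geq1$ and a word $w$, let $D_mw$ be obtained by replacing each letter
by the formal sum of its $m$-th roots and expanding multilinearly. Here $0$
is counted $m$ times as a root of $0$.

\begin{definition}
The ideal $\cJ$ is generated by the following relations.
\begin{enumerate}
\item All relations of weight one.
\item The regularized double shuffle relations
$\li^*(\mathbf a)\li^*(\mathbf b)-\li^*(\mathbf a*\mathbf b)$.
\item The distribution relations $D_mw-w$, where $w$ does not end with $1$.
\end{enumerate}
\end{definition}

Since $D_m$ is a homomorphism for the shuffle product, $\cJ$ also contains
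the regularized distribution relations for words ending with $1$.

\subsection{Families}
Let $r\geq0$ and let $x_1,\dots,x_r$ be variables. A \emph{formal word} is a
sequence whose letters are $0$ or monomials $\zeta x^v$ with $\zeta\in\mu$
and $v\in\ZZ^r$. Let $P$ be a polynomial over $\QQ$, homogeneous of positive
weight, in formal words and in variables $\varpi,\tau_1,\dots,\tau_r$ of
weight one. For $t\in\QQ^r$, the substitution $x_j=\ee(t_j)$,
$\tau_j=t_j\varpi$ gives an element $P(t)\in\cH$, which we call a
\emph{specialization} of $P$.

\begin{definition}
\begin{enumerate}
\item $P$ is a \emph{family} if there is a non-empty open set
$B\subset\RR^r$ such that $P(t)$ is a relation for all $t\in B\cap\QQ^r$.
\item $P$ is \emph{tame at $p^f$} if the following holds for every formal
word occurring in $P$. Let $\zeta x^v$ be the ratio of any two elements of the
set consisting of $1$ and the non-zero letters of this word. Then either
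$v\notin p\ZZ^r$, or $v=0$ and the order of $\zeta$ is not divisible by $p^f$.
\end{enumerate}
\end{definition}

In Theorem \ref{main}, all $t\in\QQ^r$ are allowed, including those outside
$B$.

\begin{example}\label{ex:families}
\begin{enumerate}
\item A relation whose level is not divisible by $p^f$ is a family with
$r=0$, and it is tame at $p^f$.
\item Let the arguments of $\mathbf a$ and $\mathbf b$ be independent
variables. Then $\li(\mathbf a)\li(\mathbf b)-\li(\mathbf a*\mathbf b)$ is a
family. Its non-zero letters are inverses of products of distinct variables.
Hence all ratios are of the form $x^v$ with $v\in\{0,\pm1\}^r$, and the family
is tame at every $p^f$.
\end{enumerate}
\end{example}

\subsection{Differential equation}
Let $z_1,\dots,z_n$ be holomorphic functions on a ball, and put $z_0=0$,
$z_{n+1}=1$. Assume that each $z_j$ is identically $0$, identically $1$, or
takes no value in $[0,1]$, and that each difference $z_j-z_k$ vanishes
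identically or nowhere. Let $w_{\hat\jmath}$ denote the word
$w=(z_1,\dots,z_n)$ with $z_j$ removed. Then
\begin{equation}\label{eq:diff}
dI(w)=\sum_{j=1}^n I(w_{\hat\jmath})
\big(d\log(z_{j+1}-z_j)-d\log(z_j-z_{j-1})\big),
\end{equation}
with the convention $d\log 0=0$. This is Goncharov's formula \cite[\S2]{G};
see also \cite{P} for the regularized form.

\section{Twisted distributions}

In this section, we construct functions on $\mu$ which satisfy the
distribution relations up to a linear transformation. We fix a prime $p$.
For $z\in\mu$, let $k(z)$ be the $p$-adic valuation of the order of $z$.

\subsection{Distributions attached to a character}
The following construction is classical; see Kubert \cite{K} for the general
theory. Let $\chi$ be a primitive Dirichlet character modulo $p^f$ with
$f\geq2$, and let $s\geq1$. For $(a,N)=1$, we put
$$
u_{\chi,s}(\ee(a/N))=
\frac{\chi(a)N^{1-s}}{\phi(N)}\prod_{q\mid N}\big(1-\bar\chi(q)q^{s-1}\big)
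$$
if $p^f\mid N$, where $q$ runs over primes. Otherwise we put
$u_{\chi,s}(\ee(a/N))=0$.

\begin{lemma}\label{lem:dist}
For all $m\geq1$ and $\zeta\in\mu$, we have
$$
m^{s-1}\sum_{z^m=\zeta}u_{\chi,s}(z)=u_{\chi,s}(\zeta).
$$
Every $z$ giving a non-zero term satisfies $k(z)=k(\zeta)+v_p(m)$ if $m$ is
prime.
\end{lemma}

\begin{proof}
The last statement holds because a non-zero term has $k(z)\geq f\geq 1$. For
the equality, we may assume that $m=q$ is prime. Write $\zeta=\ee(a/N)$ with
$(a,N)=1$. Its roots are $\ee((a+jN)/qN)$ for $0\leq j<q$.

Assume $p^f\mid N$, so that $\chi(a+jN)=\chi(a)$. If $q\mid N$, all roots have
order $qN$, and the equality follows from $\phi(qN)=q\phi(N)$. If $q\nmid N$,
then one root is $\ee(a'/N)$ with $qa'\equiv a \pmod N$, and the other $q-1$
roots have order $qN$. The sum is $u_{\chi,s}(\zeta)$ times
$$
\bar\chi(q)+q^{1-s}\big(1-\bar\chi(q)q^{s-1}\big)=q^{1-s}.
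$$

Assume $p^f\nmid N$. All terms vanish unless $q=p$ and $v_p(N)=f-1$. In that
case all roots have order $pN$, and the sum is a multiple of
$\sum_{j}\chi(1+jp^{f-1})$. This is zero because $\chi$ is primitive.
\end{proof}

\subsection{A distribution with values in $\CC^2$}\label{subsec:U}
Let $f\geq 3$. We choose an even primitive character $\chi$ modulo $p^f$ with
$\chi(1+p)\neq1$. To obtain one, take a faithful character of the subgroup
generated by $1+p$, and extend it trivially on the complement, which is
$\mu_{p-1}$ for odd $p$ and $\{\pm1\}$ for $p=2$. We put $u=u_{\chi,1}$ and
$$
[z]=\big(k(z)u(z),\,u(z)\big)\in\CC^2 .
$$
Let $g\in SL_2(\CC)$ be given by $g(a,b)=(a+b,b)$.

\begin{proposition}\label{prop:U}
\begin{enumerate}
\item We have $[z^{-1}]=[z]$, and $[z]=0$ if $k(z)<f$.
\item For all $m\geq 1$ and $\zeta\in\mu$, we have
$\sum_{z^m=\zeta}[z]=g^{v_p(m)}[\zeta]$.
\end{enumerate}
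\end{proposition}

\begin{proof}
(1) is clear. For (2), we may assume that $m$ is prime, and then it follows
from Lemma \ref{lem:dist}.
\end{proof}

\section{Symbols with values in a twisted distribution}

In this section, we define the homomorphism $Z$ and show that it satisfies
the standard relations and the tame families. We use Goncharov's symbol, with
the class of $1-z$ replaced by the vector $[z]$.

\subsection{Symbols}
Let $V$ be a vector space and $T(V)$ its shuffle algebra. Let $\lambda$ be a
symmetric $V$-valued function of two letters, with $\lambda(z,z)=0$. With
$z_0=0$ and $z_{n+1}=1$, we put
$$
\partial w=\sum_{j=1}^n w_{\hat\jmath}\otimes
\big(\lambda(z_j,z_{j+1})-\lambda(z_{j-1},z_j)\big).
$$
The symbol $S_\lambda(w)\in V^{\otimes n}$ is defined by
$S_\lambda(\emptyset)=1$ and $S_\lambda(w)=(S_\lambda\otimes1)\partial w$.

\begin{lemma}\label{lem:shuffle}
The map $S_\lambda$ is a homomorphism for the shuffle products.
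\end{lemma}

\begin{proof}
Consider the terms of $\partial(w\cdot w')$ in which the letter $z_j$ of $w$
is removed and a given shuffle of $w_{\hat\jmath}$ and $w'$ is left. Let
$b_0=z_{j-1},b_1,\dots,b_l,b_{l+1}=z_{j+1}$ be the part of that shuffle from
$z_{j-1}$ to $z_{j+1}$. The second factors of these terms add up to
$$
\sum_{h=0}^{l}\big(\lambda(z_j,b_{h+1})-\lambda(b_h,z_j)\big)
=\lambda(z_j,z_{j+1})-\lambda(z_{j-1},z_j).
$$
Therefore $\partial$ is a derivation. The map $T(V)\to T(V)\otimes V$ which
splits off the last factor is also a derivation, and it is injective in
positive degree. The lemma follows by induction on the weight.
\end{proof}

\subsection{Definition of $Z$}
We take $V=\CC^2$. We put $\lambda(z,z')=[z/z']$ for $z,z'\in\mu$, and
$\lambda(z,z')=0$ if $z$ or $z'$ is $0$. The resulting symbol extends to an
algebra homomorphism $S:\cH\to T(\CC^2)$ with $S(\varpi)=0$.

Let $\epsilon_1,\epsilon_2$ be the coordinate functions on $\CC^2$. The
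non-commutative power series
$E=\exp(\epsilon_1\epsilon_2-\epsilon_2\epsilon_1)$ is a linear form on
$T(\CC^2)$. It is the exponential of a Lie element, so it is multiplicative
for the shuffle product. It is invariant under $SL_2(\CC)$ and vanishes in
odd degrees. In degree two, $E(a\otimes b)$ is the determinant of $a$ and
$b$, which we denote by $\pr ab$.

\begin{definition}
We define the algebra homomorphism $Z:\cH\to\CC$ by $Z=E\circ S$.
\end{definition}

\begin{proposition}\label{prop:Zdist}
We have $Z(D_mw)=Z(w)$ for all $m\geq1$ and all words $w$.
\end{proposition}

\begin{proof}
Put $h=g^{v_p(m)}$. Let $a,b$ be letters and $b'$ any $m$-th root of $b$. By
Proposition \ref{prop:U} (2), we have
$$
\sum_{(a')^m=a}\lambda(a',b')=h\lambda(a,b).
$$
The end points $0$ and $1$ are $m$-th roots of themselves. Summing first over
the roots of the removed letter, we obtain
$\partial D_m=(D_m\otimes h)\partial$. By induction,
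$S(D_mw)=h^{\otimes n}S(w)$ for $w$ of weight $n$. Since $\det h=1$, the
proposition follows.
\end{proof}

\subsection{Vanishing on tame families}

\begin{proposition}\label{prop:tame}
Let $P$ be a family tame at $p^f$. Then $S(P(t))=0$, and hence $Z(P(t))=0$,
for every $t\in\QQ^r$.
\end{proposition}

\begin{proof}
Let $M\subset\CC(x_1,\dots,x_r)^\times$ be the group generated by
$\CC^\times$, the $x_j$, and the functions $1-\xi x^v$ with $\xi\in\mu$ and
$v\neq0$. We put $W=(M/\CC^\times)\otimes\CC$. Choose one vector from each
pair $\pm v$ of primitive vectors. The $x_j$ and the $1-\xi x^v$ for the
chosen $v$ form a basis of $W$, since the latter define distinct irreducible
divisors of the torus. For formal letters, let $\lambda'(z,z')\in W$ be the
class of $z-z'$, or $0$ if $z=z'$. We extend the corresponding symbol $S'$
multiplicatively by $S'(\tau_j)=x_j$ and $S'(\varpi)=0$.

We first show that $S'(P)=0$. For $r=0$ this is clear, as $W=0$. Let $r\geq1$
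and let $n$ be the weight of $P$. Choose $t_0\in B$ such that, at
$x_0=\ee(t_0)$, no non-constant ratio of two elements among $1$ and the
non-zero letters of $P$ takes the value $1$. Put $\tau_j=\log x_j$, with the
branch determined by $t_0$. Then $I(P)$ is holomorphic in $t$ near $t_0$. It
vanishes at the rational points, so it vanishes identically.

Only finitely many irreducible polynomials occur as factors of the $x_j$ and
of the differences of letters and end points, and none of them vanishes at
$x_0$. On a general line $s\mapsto x_0+sb$, they restrict to non-constant,
pairwise coprime polynomials. So $d\log$ maps their span in $W$ injectively
to the span of the forms $ds/(s-c)$ with $c\neq0$. By \eqref{eq:diff} and
induction, the restriction of $I(w)$ to the line is the iterated integral of
$S'(w)$ from $0$ to $s$, plus a $\CC$-linear combination of shorter iterated
integrals of such forms. By the shuffle product formula, the restriction of
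$I(P)$ is the iterated integral of $S'(P)$ plus terms of length less than
$n$. The iterated integrals of distinct words in the forms $ds/(s-c)$ are
linearly independent over $\CC$ (Chen \cite{C}). Therefore $S'(P)=0$.

Now fix $t\in\QQ^r$ and put $y=\ee(t)\in\mu^r$. We define a linear map
$\sigma:W\to\CC^2$ on the basis by
$$
\sigma(x_j)=0,\qquad \sigma(1-\xi x^v)=[\xi y^v].
$$
Let $z,z'$ be letters or end points of one formal word of $P$. We claim that
\begin{equation}\label{eq:spec}
\sigma(\lambda'(z,z'))=\lambda(z(y),z'(y)).
\end{equation}
If $z$ or $z'$ is $0$, both sides vanish. If $z/z'$ is a constant, both sides
vanish by tameness and Proposition \ref{prop:U} (1). Otherwise, after
exchanging $z$ and $z'$ if necessary, we have $z/z'=\zeta x^{av}$ with $v$ a
chosen primitive vector and $a\geq1$. By tameness, $p\nmid a$. Since
$1-\zeta x^{av}=\prod_{\xi^a=\zeta}(1-\xi x^v)$, Proposition \ref{prop:U} (2)
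gives
$$
\sigma(\lambda'(z,z'))=\sum_{\xi^a=\zeta}[\xi y^v]=[\zeta y^{av}].
$$
This proves \eqref{eq:spec}, including the case $\zeta y^{av}=1$. By
\eqref{eq:spec} and Lemma \ref{lem:shuffle}, we have
$S(P(t))=\sigma^{\otimes n}S'(P)=0$.
\end{proof}

\begin{corollary}\label{cor:J}
The homomorphism $Z$ vanishes on $\cJ$.
\end{corollary}

\begin{proof}
It vanishes in weight one, and on the distribution relations by Proposition
\ref{prop:Zdist}. Since $\lambda$ vanishes on pairs from $\{0,1\}$, we have
$Z(\li_n(1))=0$, and hence $Z(\li^*(\mathbf a))=Z(\li(\mathbf a))$ for every
index. So $Z$ vanishes on the regularized double shuffle relations by Example
\ref{ex:families} (2) and Proposition \ref{prop:tame}.
\end{proof}

\section{A functional equation of double logarithms}

In this section, we prove \eqref{eq:R} and compute its image under $Z$. The
equation comes from subdividing a cone and taking partial fractions. This
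method was used by Terasoma \cite{T}, and identities of this kind are studied
systematically by Charlton, Radchenko and Rudenko \cite{CRR}. We claim no
novelty for the identity itself.

\subsection{Summation over a sector}
Let $\ell(X,Y)$ denote the word $(X^{-1},Y^{-1})$. Expanding the integrand,
we have $I(\ell(X,Y))=L(X,Y)$. For $X,Y\in\mu$, we put
$$
R_p(X,Y)=\ell(X,Y)-\sum_\xi\ell(\xi,Y)-\sum_\rho\ell(Y,\rho)
+\sum_{\xi,\rho}\ell(\xi,\rho)+\frac{p-1}{p}\li_2(X),
$$
where $\xi^p=X$ and $\rho^{p-1}=X/Y$.

\begin{proposition}\label{prop:true}
If $X$, $Y$ and $X/Y$ are different from $1$, then $R_p(X,Y)$ is a relation.
\end{proposition}

\begin{proof}
The integral $L(X,Y)$ is holomorphic for $X,Y\notin[1,\infty)$. By
continuity, it is enough to prove \eqref{eq:R} for complex numbers with
$0<|X|<|Y|<1$. We have
\begin{equation}\label{eq:roots}
\sum_\xi L(\xi,Y)=\sum_{a,b\geq1}\frac{X^aY^b}{a(pa+b)} .
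\end{equation}
We compute the sum
$$
A=(p-1)\sum_{a,b\geq1}\frac{X^aY^b}{(a+b)(pa+b)}
$$
in two ways. Since
$$
\frac{p-1}{(a+b)(pa+b)}=\frac1{a(a+b)}-\frac1{a(pa+b)},
$$
we have $A=L(X,Y)-\sum_\xi L(\xi,Y)$.

Next we put $n=a+b$ and $m=pa+b$. These run over the pairs with $n<m<pn$ and
$m\equiv n \pmod{p-1}$. The sum over $\rho$ detects the congruence, so
$$
A=\sum_\rho\ \sum_{n<m<pn}\frac{Y^n\rho^{m-n}}{nm}.
$$
For each $\rho$, the sum of the same terms over $m>n$ is $L(Y,\rho)$. The sum
over $m=pn$ is $\Li_2(X)/p$, and the sum over $m>pn$ is $\sum_\xi L(\xi,\rho)$
by \eqref{eq:roots}. Therefore
$$
A=\sum_\rho L(Y,\rho)-\frac{p-1}{p}\Li_2(X)-\sum_{\xi,\rho}L(\xi,\rho).
$$
Comparing the two expressions, we obtain \eqref{eq:R}.
\end{proof}

\subsection{The value of $Z$}
By the definition of the symbol, $Z$ vanishes on the words of weight two
which contain $0$, and for $a,b\in\mu$ we have
\begin{equation}\label{eq:Z2}
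Z((a,b))=Z(\ell(a,b))=\pr{[a]}{[b]}+\pr{[b]-[a]}{[a/b]} .
\end{equation}

\begin{proposition}\label{prop:defect}
Let $Y=\ee(1/p^f)$ and $X=Y^{p+1}$. Then
\begin{equation}\label{eq:defect}
\begin{split}
Z(R_p(X,Y))={}&\pr{(g-1)[X]}{[X/Y]-[Y]}-\pr{[Y]}{(g-1)[Y]}\\
&+\sum_\rho\pr{[\rho]}{(g-1)[Y/\rho]} ,
\end{split}
\end{equation}
and this is equal to $(1-\chi(1+p))/\phi(p^f)^2$.
\end{proposition}

\begin{proof}
We use \eqref{eq:Z2}, Proposition \ref{prop:U} and the equalities
$$
(\xi/Y)^p=(\rho/Y)^{p-1}=Y,\qquad (\xi/\rho)^p=Y/\rho,\qquad
(\xi/\rho)^{p-1}=Y/\xi .
$$
They give
\begin{align*}
Z(\ell(X,Y))&=\pr{[X]}{[Y]}+\pr{[Y]}{[X/Y]}-\pr{[X]}{[X/Y]},\\
\sum_\xi Z(\ell(\xi,Y))&=\pr{g[X]}{[Y]}+\pr{[Y]}{g[Y]}
-\sum_\xi\pr{[\xi]}{[Y/\xi]},\\
\sum_\rho Z(\ell(Y,\rho))&=\pr{[Y]}{[X/Y]}+\sum_\rho\pr{[\rho]}{[Y/\rho]}
-\pr{[Y]}{[Y]},\\
\sum_{\xi,\rho}Z(\ell(\xi,\rho))&=\pr{g[X]}{[X/Y]}
+\sum_\rho\pr{[\rho]}{g[Y/\rho]}-\sum_\xi\pr{[\xi]}{[Y/\xi]} .
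\end{align*}
Adding these with the signs $+,-,-,+$, we obtain \eqref{eq:defect}.

Since $k(X/Y)=k(\rho)=f-1$, we have $[X/Y]=[\rho]=0$. Moreover
$(g-1)[z]=(u(z),0)$. Therefore \eqref{eq:defect} is equal to
$u(Y)^2-u(X)u(Y)$. Finally, $u(Y)=1/\phi(p^f)$ and $u(X)=\chi(1+p)u(Y)$.
\end{proof}

\section{Non-standard relations at infinite level}

In this section, we recall the Ihara bracket and prove the theorems.

\subsection{Ihara bracket}
Let $\mathfrak f(N)$ be the free Lie algebra over $\CC$ on $e_z$ for
$z\in\{0\}\cup\mu_N$. The depth is the degree in the $e_z$ with $z\neq0$. We
regard $\psi\in\mathfrak f(N)$ as the linear form whose value on
$(z_1,\dots,z_n)$ is the coefficient of $e_{z_1}\cdots e_{z_n}$, and which
vanishes on multiples of $\varpi$. It vanishes on all products of elements of
positive weight.

For $a\in\mu_N$, let $\psi^a$ be the image of $\psi$ under
$e_z\mapsto e_{az}$. Let $\delta_\psi$ be the derivation with
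$\delta_\psi(e_0)=0$ and $\delta_\psi(e_a)=[\psi^a,e_a]$. The Ihara bracket is
$$
\{\psi,\psi'\}=\delta_{\psi'}(\psi)-\delta_\psi(\psi')+[\psi,\psi'] .
$$
It is additive in the weight and in the depth, and $e_1$ is central for it.
For a function $a$ on $\mu$, we put $\psi_a=\sum_{z\in\mu_N}a(z)e_z$. If $a$
and $b$ are invariant under inversion, then expanding the definition shows
that $\{\psi_a,\psi_b\}$ is given by the right hand side of \eqref{eq:Z2},
with $[z]$ replaced by $(a(z),b(z))$.

We define two Lie algebra homomorphisms
$\pi_m,\iota_m:\mathfrak f(mN)\to\mathfrak f(N)$. The first sends $e_0$ to
$me_0$ and $e_z$ to $e_{z^m}$ for $z\neq0$. The second fixes $e_z$ for
$z\in\{0\}\cup\mu_N$ and kills the other generators. Each of them intertwines
$\delta_\psi$ with the derivation attached to the image of $\psi$, as one sees
on the generators. Hence both preserve the Ihara bracket. We have
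$$
(\pi_m\psi)(w)=\psi(D_mw),\qquad(\iota_m\psi)(w)=\psi(w).
$$

We use the following known results. The sources differ by signs and by the
order of letters, which does not affect the statements.

\begin{enumerate}
\item[(R)] (Racinet \cite{R}.) Consider the homogeneous
$\psi\in\mathfrak f(N)$ which vanish on the regularized double shuffle
relations of level $N$, on the words $(0)$, $(1)$, $(1,0)$, and on
$(z)-(z^{-1})$ for $z\in\mu_N$. Their span $\mathfrak{dmr}_0(N)$ is closed
under the Ihara bracket.

\item[(E)] (Enriquez \cite{E}; see also \cite{EF}.) The
$\psi\in\mathfrak f(N)$ which have no term $e_1$ and satisfy the mixed
pentagon equation with $\mathfrak{grt}_1$-component zero, the octagon equation
and the special derivation condition are closed under the Ihara bracket. Such
a $\psi$ belongs to $\mathfrak{grtmd}(N)$ if $\pi_m\psi=\iota_m\psi$ for all
$m\mid N$.

\item[(DG)] (Deligne and Goncharov \cite{DG}.) The $\psi\in\mathfrak f(N)$
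which vanish on the motivic relations of level $N$ form a Lie algebra
$\mathfrak g(N)$ for the Ihara bracket. Its elements are called motivic. It is
generated by elements dual to $K_{2n-1}(\ZZ[\mu_N,1/N])$ in weight $n\geq1$.
Its elements of weight one are the $\psi_a$ with $a(1)=0$ and
$a(z)=\nu(1-z)$ for $z\neq1$, where $\nu:\CC^\times\to\CC$ is a homomorphism.
Since the classical polylogarithms at $N$-th roots of unity span the above
$K$-groups rationally, an element of weight $n\geq2$ without terms of depth
one is a sum of brackets.
\end{enumerate}

\subsection{Twisted elements of weight three}
Let $p=2$ and $c\in\CC^\times$. We put $a_c(z)=(c/2)^{k}$ if $z$ has order
$2^k>1$, and $a_c(z)=0$ for all other $z\in\mu$. Then
$$
\sum_{z^m=\zeta}a_c(z)=c^{v_2(m)}a_c(\zeta)\qquad(\zeta\neq1).
$$
Let $\chi_4$ be the odd character modulo $4$, and put
$\alpha_c(z)=c^{-k(z)}u_{\chi_4,2}(z)$. Then $\alpha_c(z^{-1})=-\alpha_c(z)$
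and $\alpha_c(i)\neq0$. By Lemma \ref{lem:dist},
$$
m\sum_{z^m=\zeta}\alpha_c(z)=c^{-v_2(m)}\alpha_c(\zeta)\qquad(\zeta\in\mu).
$$
Writing $e'_y=[e_y,e_0]$, we define elements of $\mathfrak f(N)$, for every
$N$, by
\begin{align*}
\theta_c&=\sum_{y\in\mu_N}\alpha_c(y)e'_y
+\frac12\sum_{y,z\in\mu_N}\big(\alpha_c(y)-\alpha_c(z)+\alpha_c(y/z)\big)e_ye_z,\\
F_c&=\{\psi_{a_c},\theta_c\}.
\end{align*}
The second sum in $\theta_c$ is a Lie element because its coefficients are
antisymmetric.

\begin{proposition}\label{prop:three}
\begin{enumerate}
\item The elements $F_c$ for all $N$ define a linear form on the weight three
part of $\cH$, and this form vanishes on $\cJ$.
\item For $N=4$, the elements $F_1$ and $F_2$ are linearly independent and
have no terms of depth one.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The elements are compatible with the $\iota_m$, so they define a linear
form. As it vanishes on products, it is enough to consider the generators of
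$\cJ$ of weight three.

The harmonic product of $\li_1(x)$ and $\li_1(y)$ is
$\ell(xy,y)+\ell(xy,x)+\li_2(xy)$. Writing $\alpha=\alpha_c$, the value of
$\theta_c$ on it is
$$
-\tfrac12\big(\alpha(xy)-\alpha(y)+\alpha(x)\big)
-\tfrac12\big(\alpha(xy)-\alpha(x)+\alpha(y)\big)+\alpha(xy)=0 .
$$
The regularization contributes nothing, since $\alpha(1)=0$. Hence
$\theta_c\in\mathfrak{dmr}_0(N)$. Clearly $\psi_{a_c}\in\mathfrak{dmr}_0(N)$,
so $F_c\in\mathfrak{dmr}_0(N)$ by (R).

The distribution properties of $a_c$ and $\alpha_c$ give
$$
\pi_m\psi_{a_c}\in c^{v_2(m)}\iota_m\psi_{a_c}+\CC e_1,\qquad
\pi_m\theta_c=c^{-v_2(m)}\iota_m\theta_c .
$$
Since $e_1$ is central, we have $\pi_mF_c=\iota_mF_c$. Thus $F_c$ vanishes on
the distribution relations.

(2) All terms of $F_c$ have depth at least two. Write $a=a_c$. The elements
$[e'_y,e_z]$ are linearly independent. The coefficients of $[e'_y,e_z]$ in
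$\delta_{\theta_c}(\psi_a)$, $\delta_{\psi_a}(\theta_c)$ and
$[\psi_a,\theta_c]$ are
$$
a(z)\alpha(y/z),\qquad a(y/z)\big(\alpha(z)-\alpha(y)\big),\qquad
-a(z)\alpha(y),
$$
respectively. So its coefficient in $F_c$ is
$$
a(z)\big(\alpha(y/z)-\alpha(y)\big)+a(y/z)\big(\alpha(y)-\alpha(z)\big).
$$
For $(y,z)=(i,1)$ and $(i,-1)$, this is $\alpha(i)c^2/4$ and
$\alpha(i)(c^2/4-c)$. The ratio of the second to the first is $-3$ for $c=1$
and $-1$ for $c=2$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The equality \eqref{eq:R} is Proposition \ref{prop:true}. The homomorphism
$Z$ vanishes on $\cJ$ by Corollary \ref{cor:J}, and on the specializations of
tame families by Proposition \ref{prop:tame}. Since $\chi(1+p)\neq1$, it does
not vanish on $R_p(X,Y)$ by Proposition \ref{prop:defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) The groups $K_1$ and $K_3$ of $\ZZ[i,1/2]$ have rank one. By (DG), the
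parts of $\mathfrak g(4)$ of weight one and two have dimension at most one.
Hence the elements of $\mathfrak g(4)$ of weight three without terms of depth
one form a space of dimension at most one. By Proposition \ref{prop:three}
(2), one of $F_1$ and $F_2$ does not belong to $\mathfrak g(4)$, so it is
non-zero on some motivic relation of level $4$ and weight $3$. By Proposition
\ref{prop:three} (1), this relation is not in $\cJ$.

(2) Let $a$ be invariant under inversion, with $a(1)=0$. For $\psi_a$, the
three conditions in (E) read
\begin{gather*}
\sum_za(z)\big((t^{23}_z+t^{24}_z)+t^{34}_z\big)
=\sum_za(z)\big((t^{24}_z+t^{34}_z)+t^{23}_z\big),\\
\sum_za(z)\big(e_z-e_{\zeta z}+e_{\zeta/z}-e_{1/z}\big)=0,\\
\sum_{y,z}a(z/y)[e_z,e_y]+\sum_za(z)[e_z-e_{1/z},e_\infty]=0 .
\end{gather*}
Here the $t_z^{ij}$ are generators of the cyclotomic infinitesimal braid Lie
algebra, $\zeta=\ee(1/N)$, and $e_\infty=-e_0-\sum_ze_z$. The first condition
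is trivial, and the other two follow from $a(z^{-1})=a(z)$.

We take $p=2$, $f=3$ and $u$ as in \S\ref{subsec:U}, and put
$\Psi=\{\psi_{ku},\psi_u\}\in\mathfrak f(N)$. By (E), it satisfies the three
conditions for every $N$. By \eqref{eq:Z2}, it is the restriction of $Z$ to
weight two, so $\pi_m\Psi=\iota_m\Psi$ by Proposition \ref{prop:Zdist}. Thus
$\Psi$ defines an element of $\varprojlim_N\mathfrak{grtmd}(N)$.

Suppose that its component of level $16$ is motivic. It has no terms of depth
one, so by (DG) it is a sum of brackets $\{\psi_a,\psi_b\}$ of motivic
elements of weight one. For such a bracket, the function $(a(z),b(z))$ is
invariant under inversion and satisfies Proposition \ref{prop:U} (2) with
$g=1$ for all $\zeta\neq1$. The proof of \eqref{eq:defect} uses only these
properties, because $X$, $Y$, $X/Y$, $Y/\rho$ and $Y/\xi$ are different from
$1$. Hence each such bracket vanishes on $R_2(\ee(3/8),\ee(1/8))$, which has
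level $16$. By Proposition \ref{prop:defect}, $\Psi$ does not vanish on it.
This is a contradiction.
\end{proof}

\end{document}
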